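\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{conjecture*}{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\mm}{{\mathfrak{m}}}
\newcommand{\pp}{{\mathfrak{p}}}
\newcommand{\MF}{{\mathrm{MF}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title[Ranks of matrix factorizations]{The Buchweitz--Greuel--Schreyer conjecture
for equivariant matrix factorizations of invertible polynomials}
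\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the minimal size of a reduced matrix factorization, and the minimal rank of a non-free
maximal Cohen--Macaulay module, among those equivariant under the full group of diagonal symmetries
of an invertible polynomial. Both numbers are explicit powers of two.
This proves the bound conjectured by Buchweitz, Greuel and Schreyer for these Landau--Ginzburg orbifolds
in every dimension. We deduce the graded form of their conjecture for isolated singularities
of arbitrarily large dimension and multiplicity, and we obtain bounds for smaller symmetry groups.
\end{abstract}
\maketitle

\section{Introduction}
Suppose that $f\in S:=\CC[[x_1,\dots,x_n]]$ has an isolated singularity and that $n\ge 3$.
By a theorem of Eisenbud \cite{Ei80}, the maximal Cohen--Macaulay (MCM) modules over $S/(f)$ are the cokernels of
the matrix factorizations of $f$. How small such a factorization can be is the subject of a conjecture
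from 1987.

\begin{conjecture*}[Buchweitz--Greuel--Schreyer {\cite[Conjecture~A]{BGS87}}]
Every non-free MCM module over $S/(f)$ has rank at least $2^{\lceil n/2\rceil-2}$.
Consequently, every non-zero reduced matrix factorization of $f$ has size at least $2^{\lceil n/2\rceil-1}$.
\end{conjecture*}

The conjecture holds for quadrics and simple singularities by Kn\"orrer's work \cite{Kn87}.
For graded modules over homogeneous $f$, ranks up to three are treated in \cite{T15}.
Erman \cite{Er21} proves the graded conjecture for generic forms of given degree and strength;
in degree at least three these forms have non-isolated singularities.
Brown--Walker \cite{BW24} relate the graded conjecture to sheaf cohomology.

In mirror symmetry the main examples are the invertible polynomials, and they come with a group $G$ of diagonal
symmetries. Much is known about the category $\MF_G(f)$ of $G$-equivariant matrix factorizations as a whole.
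For instance, Basalaev--Takahashi \cite{BT18} identify its Hochschild cohomology with the orbifold Jacobian algebra, and
Aramaki--Takahashi \cite{AT19} describe the maximally graded category for chain type.
The conjecture above concerns all individual objects of such a category.
We settle it, with the exact minimum, when $G$ is the maximal group $G_f$.

Write an invertible polynomial $f$ as a sum of chains and loops in $n_1,\dots,n_p$ variables,
with all exponents at least two (see Section~\ref{sec:notations}), and put
\begin{equation}\label{eq:tau}
\tau(f):=\lceil n_1/2\rceil+\dots+\lceil n_p/2\rceil .
\end{equation}

\begin{theorem*}[Theorem~\ref{theorem: main}]
Let $f$ be an invertible polynomial in $n\ge3$ variables.
The minimal size of a non-zero reduced $G_f$-equivariant matrix factorization of $f$ is
\begin{equation}
2^{\tau(f)-1},
\end{equation}
and the minimal rank of a non-free $G_f$-equivariant MCM module over $S/(f)$ is
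\begin{equation}
2^{\tau(f)-2}.
\end{equation}
\end{theorem*}

Since $\tau(f)\ge\lceil n/2\rceil$, the conjectured bounds hold for $(f,G_f)$.
They are attained exactly when at most one $n_\nu$ is odd.
If $G_f$ is generated by the grading operator, then every graded module is $G_f$-equivariant.
Hence the graded conjecture holds, and is sharp, for $x_1^ax_2+\dots+x_{n-1}^ax_n+x_n^a$ with any $a\ge2$
(Corollary~\ref{cor:graded}).
We know of no earlier proof of it for isolated singularities of multiplicity at least three in arbitrary dimension.

\begin{remark}
The closest precedents are the bounds for Betti numbers of $\ZZ^n$-graded modules \cite{EG88,Sa90,Ch91}
and differential modules \cite{BD10}, from which we borrow the idea of doubling a set of degrees
one variable at a time. Here the grading group is finite, so there are no extreme degrees to start from.
For a loop, the degree of each single variable even generates the whole group.
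Another use of symmetry is due to Polishchuk \cite{P11}, who derives rank bounds for certain
$\ZZ/2\ZZ$-equivariant factorizations from a Lefschetz formula.
Our argument needs a large group. We do not prove the conjecture for modules without symmetry.
\end{remark}

\section{Notations and terminologies}\label{sec:notations}
We denote by $\mm$ the maximal ideal of $S$. In view of the classification of Kreuzer--Skarke \cite{KS92},
we take the following as a definition.

\begin{definition}
A polynomial $f\in\CC[x_1,\dots,x_n]$ is \emph{invertible} if the variables can be divided into groups
of sizes $n_1,\dots,n_p$ so that $f=f_1\oplus\dots\oplus f_p$, where $f_\nu$ involves only the $\nu$-th group and,
with $m=n_\nu$, has one of the forms
\begin{enumerate}
\item $x_1^{a_1}x_2+\dots+x_{m-1}^{a_{m-1}}x_m+x_m^{a_m}$ (\emph{chain type}, $m\ge1$);
\item $x_1^{a_1}x_2+\dots+x_{m-1}^{a_{m-1}}x_m+x_m^{a_m}x_1$ (\emph{loop type}, $m\ge2$).
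\end{enumerate}
As is customary, we exclude monomials $x_ix_j$ with $i\neq j$. Thus $a_i\ge2$ for all $i$.
\end{definition}

Such an $f$ has an isolated singularity. Its $i$-th monomial is either $x_i^{a_i}$ or $x_i^{a_i}x_j$ for some $j\ne i$.
Let $G_f\subset(\CC^*)^n$ be the finite group of all diagonal transformations preserving $f$.

For a finite group $G\subset(\CC^*)^n$, let $\widehat G$ be its character group, written additively.
The ring $S$ is $\widehat G$-graded. We call these degrees \emph{weights} and denote the weight of $x_i$ by $[x_i]$.
The group $L_f:=\widehat{G_f}$ is generated by $[x_1],\dots,[x_n]$, subject only to the relations that
the monomials of $f$ have weight zero. In particular $L_f=L_{f_1}\oplus\dots\oplus L_{f_p}$.

If $f$ is a single chain or loop, we put
\[
b_1:=1,\qquad b_{i+1}:=a_1\cdots a_i\quad(1\le i\le n).
\]
Since $b_i\le b_{i+1}-b_i$, we have
\begin{equation}\label{eq:sum}
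b_j+b_{j+1}+\dots+b_n\le b_{n+1}-b_j\qquad(1\le j\le n).
\end{equation}
Eliminating $[x_2],\dots,[x_n]$ by means of $[x_{i+1}]=-a_i[x_i]$ gives the following.

\begin{proposition}\label{prop:L}
For $f$ of chain type or loop type, there is an isomorphism $L_f\cong\ZZ/N\ZZ$ sending $[x_i]$ to $(-1)^{i-1}b_i$.
Here $N=b_{n+1}$ for chain type and $N=b_{n+1}-(-1)^n$ for loop type.
\end{proposition}

\section{Equivariant matrix factorizations}\label{sec:MF}
Let $0\neq F\in\mm^2$ be invariant under a finite group $G\subset(\CC^*)^n$.

\begin{definition}
A \emph{$G$-equivariant matrix factorization} $M$ of $F$ consists of a finite-dimensional
$\widehat G$-graded vector space $V=V_0\oplus V_1$ and weight-preserving $S$-linear maps
\[
\varphi:S\otimes V_1\longrightarrow S\otimes V_0,\qquad \psi:S\otimes V_0\longrightarrow S\otimes V_1
\]
such that $d:=\varphi+\psi$ satisfies $d^2=F\cdot\id$. It is \emph{reduced} if all entries of $d$ lie in $\mm$.
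We put $\size M:=\dim V_0=\dim V_1$, and we denote by $A(M)\subset\widehat G$ the set of weights occurring in $V$.
\end{definition}

Gaussian elimination in homogeneous bases splits $M$ into a reduced factorization and copies of $(1,F)$ and $(F,1)$.
The minimal $S$-free resolution of an equivariant MCM module over $S/(F)$ is equivariant and has length one.
Hence, as in \cite{Ei80}, such a module is the direct sum of a free module and $\coker\varphi$
for a reduced equivariant $M$. It is non-free if and only if $M\neq0$.

If $\det\varphi=uF^\rho$ with a unit $u$, we write $\rank M:=\rho$.
This is always the case for irreducible $F$, and then $\rho$ is the rank of $\coker\varphi$ over $S/(F)$.
It is also the case if $F=f$ is invertible, $\tau(f)\ge2$ and $G=G_f$.
Indeed, either $n\ge3$ and $f$ is irreducible, or $f=x_1^{a_1}+x_2^{a_2}$.
In the latter case $f$ is reduced, $G_f$ permutes its irreducible factors transitively, and $\det\varphi$ is a
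semi-invariant dividing a power of $f$. Note that $\rank M\ge1$ if $M$ is reduced and non-zero,
because then $\det\varphi\in\mm$.

For $I\subset\{1,\dots,n\}$, let $F|_I$ and $M|_I$ be obtained by setting $x_i=0$ for all $i\notin I$.

\begin{proposition}\label{prop:res}
Suppose that $g:=F|_I$ is an invertible polynomial in the variables $x_i$, $i\in I$, and that the projection
$G\to G_g$ is surjective, so that $L_g\subset\widehat G$.
Let $M$ be a reduced $G$-equivariant matrix factorization of $F$.
Then, up to shifts of weights, $M|_I$ is a direct sum of non-zero reduced $G_g$-equivariant matrix factorizations of $g$,
one for each coset of $L_g$ which meets $A(M)$.
If $\rank M$ is defined and $\tau(g)\ge2$, then $\rank M$ is the sum of their ranks.
\end{proposition}
\begin{proof}
The weights of the remaining variables lie in $L_g$. So $d|_I$ preserves the decomposition of $V$ according to cosets of $L_g$,
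and each summand becomes $L_g$-graded after a shift. The last assertion follows by restricting $\det\varphi=uF^\rho$.
\end{proof}

The upper bounds come from the Koszul factorizations of \cite{BGS87}.

\begin{proposition}\label{prop:koszul}
An invertible polynomial $f$ has a reduced $G_f$-equivariant matrix factorization of size $2^{\tau(f)-1}$.
If $\tau(f)\ge2$, its rank is $2^{\tau(f)-2}$.
\end{proposition}
\begin{proof}
From each summand, with variables $x_1,\dots,x_m$, select $x_m,x_{m-2},x_{m-4},\dots$.
This gives $\tau=\tau(f)$ variables $y_1,\dots,y_\tau$, and every monomial of $f$ is divisible by one of them.
Thus $f=\sum_jy_jh_j$ with $h_j\in\mm$ of weight $-[y_j]$. Put $(\varphi_1,\psi_1):=(y_1,h_1)$ and
\[
\varphi_{j}:=\begin{pmatrix}\varphi_{j-1}&y_j\\ h_j&-\psi_{j-1}\end{pmatrix},\qquad
\psi_{j}:=\begin{pmatrix}\psi_{j-1}&y_j\\ h_j&-\varphi_{j-1}\end{pmatrix}.
\]
After shifting the weights of the second block, $(\varphi_j,\psi_j)$ is a reduced equivariant factorization
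of $y_1h_1+\dots+y_jh_j$ of size $2^{j-1}$.
For $\tau\ge2$ we get $\det\varphi_\tau=\pm\det(\varphi_{\tau-1}\psi_{\tau-1}+y_\tau h_\tau)=\pm f^{2^{\tau-2}}$.
\end{proof}

\section{Results}
\begin{theorem}\label{theorem: main}
Let $f$ be an invertible polynomial and $M$ a non-zero reduced $G_f$-equivariant matrix factorization of $f$. Then
\begin{equation}
|A(M)|\ge2^{\tau(f)},\qquad \size M\ge2^{\tau(f)-1},
\end{equation}
and, if $\tau(f)\ge2$,
\begin{equation}
\rank M\ge2^{\tau(f)-2}.
\end{equation}
All three bounds are attained.
\end{theorem}

Sharpness is Proposition~\ref{prop:koszul}, and the second inequality follows from the first.
The third needs more work: the size is the sum of the ranks of $\coker\varphi$ and $\coker\psi$, and these two may be very different.

Call a subset $A\subset L_f$ \emph{admissible} if it is non-empty and, for every $\lambda\in A$ and every $i$,
there is an integer $k$ such that
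\begin{equation}\label{eq:adm}
\lambda+k[x_i]\in A,\qquad 1\le|k|\le a_i,
\end{equation}
where $|k|<a_i$ is required if the $i$-th monomial of $f$ is $x_i^{a_i}$.

\begin{proof}
The equation $d^2=f\cdot\id$ has the following combinatorial consequence.

\begin{proposition}\label{prop:adm}
Let $G\subset G_f$ be a subgroup and $M$ a non-zero reduced $G$-equivariant matrix factorization of $f$.
Then the preimage of $A(M)$ under $L_f\to\widehat G$ is admissible.
\end{proposition}
\begin{proof}
Expand $d=\sum_\alpha x^\alpha d_\alpha$ with $d_\alpha\in\mathrm{End}(V)$.
Then $d_0=0$, and $d_\alpha$ lowers weights by the weight $[x^\alpha]$ of $x^\alpha$.
If $x^\gamma$ is the $i$-th monomial of $f$, comparison of coefficients gives
$\sum_{\alpha+\beta=\gamma}d_\alpha d_\beta=\id$.
So for $0\neq v\in V$ of weight $\lambda$ there is a divisor $x^\beta\ne1,x^\gamma$ of $x^\gamma$ with $d_\beta v\neq0$.
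Hence $\lambda-[x^\beta]\in A(M)$.

If $x^\gamma=x_i^{a_i}$, then $[x^\beta]=k[x_i]$ with $1\le k<a_i$.
If $x^\gamma=x_i^{a_i}x_j$, then either $x^\beta=x_i^k$ with $1\le k\le a_i$, or $x^\beta=x_i^kx_j$ with $0\le k<a_i$.
In the last case $[x^\beta]=(k-a_i)[x_i]$.
\end{proof}

The first inequality is therefore a special case of the next statement.

\begin{proposition}\label{prop:count}
Every admissible subset of $L_f$ has at least $2^{\tau(f)}$ elements.
\end{proposition}
\begin{proof}
If $f=g\oplus h$ and $A\subset L_g\oplus L_h$ is admissible, then the projection of $A$ to $L_h$ is admissible for $h$,
and each non-empty fibre is admissible for $g$. Since $\tau$ is additive, it suffices to treat a single chain or loop.
These cases are Lemma~\ref{lem:chaincount} in Section~\ref{sec:chain} and Lemma~\ref{lem:loopcount} in Section~\ref{sec:loop}.
\end{proof}

Now let $\tau(f)\ge2$. We write $f=g\oplus h$, where $h$ may be empty, as follows.
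If some summand $f_\nu$ has at least three variables, take $g=f_\nu$.
Otherwise $\tau(f_\nu)=1$ for all $\nu$, and we take $g=f_1\oplus f_2$.
Every non-zero reduced $G_g$-equivariant factorization of $g$ has rank at least $2^{\tau(g)-2}$.
In the first case this is Lemma~\ref{lem:chainrank} or Lemma~\ref{lem:looprank} below,
and in the second it holds because $\tau(g)=2$.

By Proposition~\ref{prop:count}, the projection of $A(M)$ to $L_h=L_f/L_g$ has at least $2^{\tau(h)}$ elements.
Proposition~\ref{prop:res} now gives $\rank M\ge2^{\tau(h)}\cdot2^{\tau(g)-2}=2^{\tau(f)-2}$.
\end{proof}

Until the end of this section, $f$ is a single chain or loop, and we identify $L_f$ with $\ZZ/N\ZZ$ by Proposition~\ref{prop:L}.
For an admissible set $A$, let $\widetilde A\subset\ZZ$ be its preimage.
Both types rely on the following doubling construction.

\begin{lemma}\label{lem:tree}
Let $\lambda\in\widetilde A$, $i\ge1$ and $t\ge0$, with $i+2t\le n+1$.
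There is a set $T(\lambda;i,t)\subset\widetilde A\cap(\lambda+b_i\ZZ)$ of $2^t$ integers which are
pairwise incongruent modulo $b_{i+2t}$ and whose distance from $\lambda$ is at most
\[
b_{i+1}+b_{i+3}+\dots+b_{i+2t-1}.
\]
\end{lemma}
\begin{proof}
Put $T(\lambda;i,0):=\{\lambda\}$. Suppose that $T(\lambda;i,t)$ has been constructed and that $j:=i+2t\le n-1$.
By \eqref{eq:adm}, for each $\mu\in T(\lambda;i,t)$ we can choose $\mu'\in\widetilde A$ such that
\[
\mu'\equiv\mu \pmod{b_j},\qquad 0<|\mu'-\mu|\le a_jb_j=b_{j+1}.
\]
As $b_{j+1}<b_{j+2}$, the numbers $\mu$ and $\mu'$ are incongruent modulo $b_{j+2}$.
Different pairs $\{\mu,\mu'\}$ lie in different classes modulo $b_j$, and $b_j$ divides $b_{j+2}$.
So we may take $T(\lambda;i,t+1)$ to be the union of these pairs.
\end{proof}

\subsection{Chain type $f=x_1^{a_1}x_2+\dots+x_{n-1}^{a_{n-1}}x_n+x_n^{a_n}$}\label{sec:chain}
In this case $N=b_{n+1}$ is divisible by every $b_j$.

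\begin{lemma}\label{lem:chaincount}
An admissible set $A\subset L_f$ has at least $2^{\lceil n/2\rceil}$ elements.
\end{lemma}
\begin{proof}
Pick $\lambda\in\widetilde A$. If $n$ is even, the elements of $T(\lambda;1,n/2)$ are incongruent modulo $N$.
If $n$ is odd, the elements $\mu$ of $T(\lambda;1,(n-1)/2)$ are incongruent modulo $b_n$.
For each of them, \eqref{eq:adm} provides $\mu+kb_n\in\widetilde A$ with $0<|k|<a_n$.
This number is congruent to $\mu$ modulo $b_n$ but not modulo $N$, so the number of classes doubles once more.
\end{proof}

\begin{lemma}\label{lem:chainrank}
If $n\ge3$, every non-zero reduced $G_f$-equivariant matrix factorization $M$ of $f$ has rank at least $2^{\lceil n/2\rceil-2}$.
\end{lemma}
\begin{proof}
Put $t:=\lceil n/2\rceil-2$ and $I:=\{2t+1,\dots,n\}$. Then $g=f|_I$ is a chain in three or four variables.
The projection $G_f\to G_g$ is surjective, since one can extract roots successively,
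and $L_f/L_g=\ZZ/b_{2t+1}\ZZ$.
Apply Lemma~\ref{lem:tree} with $i=1$ to the admissible set $A(M)$. It shows that $A(M)$ meets at least $2^t$ cosets of $L_g$.
By Proposition~\ref{prop:res}, each of them contributes at least one to $\rank M$.
\end{proof}

This settles the chain type.

\subsection{Loop type $f=x_1^{a_1}x_2+\dots+x_n^{a_n}x_1$}\label{sec:loop}
Now $N=b_{n+1}-(-1)^n$ is prime to every $b_j$. Incongruence modulo $b_j$ no longer implies incongruence modulo $N$,
and we have to use the distance estimate of Lemma~\ref{lem:tree}.

Let $A$ be admissible and $\lambda\in A$. Call an index $i\in\ZZ/n\ZZ$ \emph{short at $\lambda$} if
$\lambda+k[x_i]\in A$ for some $k$ with $0<|k|<a_i$.
Since $a_i[x_i]=-[x_{i+1}]$ and $a_{i+1}\ge2$, condition \eqref{eq:adm} implies:
\begin{equation}\label{eq:short}
\text{for every $i\in\ZZ/n\ZZ$, at least one of $i$, $i+1$ is short at $\lambda$.}
\end{equation}
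We are free to renumber the variables cyclically before identifying $L_f$ with $\ZZ/N\ZZ$.
We use the same letter for $\lambda$ and for a lift of it to $\widetilde A$.

\begin{lemma}\label{lem:loopcount}
An admissible set $A\subset L_f$ has at least $2^{\lceil n/2\rceil}$ elements.
\end{lemma}
\begin{proof}
Fix $\lambda\in A$. Suppose first that $n$ is even. By \eqref{eq:short} we may assume that $1$ is short at $\lambda$.
So there is $\lambda'\in\widetilde A$ with $0<|\lambda'-\lambda|\le b_2-1$.
The sets $T(\lambda;2,n/2-1)$ and $T(\lambda';2,n/2-1)$ lie in different classes modulo $b_2$.
Their union therefore consists of $2^{n/2}$ integers. By $2b_i\le b_{i+1}$ and \eqref{eq:sum}, its diameter is at most
\[
(b_2-1)+2(b_3+b_5+\dots+b_{n-1})\le b_2+b_4+\dots+b_n-1\le b_{n+1}-3<N.
\]
Hence these integers are distinct modulo $N$.

Suppose now that $n$ is odd. Short and non-short indices cannot alternate around an odd cycle.
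So by \eqref{eq:short} two consecutive indices are short at $\lambda$, and we may assume that they are $1$ and $2$.
Thus there are $\lambda',\lambda''\in\widetilde A$ such that
\[
0<|\lambda'-\lambda|\le b_2-1,\qquad \lambda''\equiv\lambda\pmod{b_2},\qquad 0<|\lambda''-\lambda|\le b_3-b_2 .
\]
Put
\[
U:=T\Bigl(\lambda;3,\frac{n-3}2\Bigr)\cup T\Bigl(\lambda'';3,\frac{n-3}2\Bigr),\qquad
U':=T\Bigl(\lambda';2,\frac{n-1}2\Bigr).
\]
The two parts of $U$ lie in different classes modulo $b_3$, so $|U|=|U'|=2^{(n-1)/2}$.
Moreover $U\subset\lambda+b_2\ZZ$ and $U'\subset\lambda'+b_2\ZZ$ are disjoint.
Their elements have distance from $\lambda$ at most, respectively,
\begin{align*}
R&:=(b_3-b_2)+b_4+b_6+\dots+b_{n-1},\\
R'&:=(b_2-1)+b_3+b_5+\dots+b_n.
\end{align*}
By \eqref{eq:sum},
\[
R+R'=b_3-1+(b_3+b_4+\dots+b_n)\le b_{n+1}-1<N .
\]
Hence no element of $U$ is congruent modulo $N$ to an element of $U'$.
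Two distinct elements of $U$, or of $U'$, differ by a non-zero multiple of $b_2$ of absolute value less than $2N\le b_2N$.
Since $b_2$ is prime to $N$, this difference is not divisible by $N$.
So $U\cup U'$ injects into $A$.
\end{proof}

To bound the rank, we look for a graded vector space whose dimension is at most $\rank M$
and which has a weight close to every weight of $M$.

\begin{lemma}\label{lem:marker}
Let $n\ge5$ and let $M$ be a reduced $G_f$-equivariant matrix factorization of $f$.
There is an $L_f$-graded vector space $B$ with $\dim B\le\rank M$ and the following property.
For every $\lambda\in A(M)$, some weight of the form
\[
\lambda-k[x_{n-1}]+l[x_{n-3}],\qquad 0\le k\le a_{n-1},\quad |l|\le a_{n-3},
\]
occurs in $B$.
\end{lemma}
\begin{proof}
Write $x:=x_{n-1}$, $z:=x_{n-3}$, $a:=a_{n-1}$ and $c:=a_{n-3}$.
The polynomial $f$ vanishes on the $(x,z)$-plane. So the restrictions of $M$ to this plane and to the $x$-axis
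are $\ZZ/2\ZZ$-graded complexes. Denote their homology by $W=W_0\oplus W_1$ and $H=H_0\oplus H_1$, respectively, and put
\[
B:=H_1/xH_1 .
\]
On the plane we have $\partial f/\partial x_{n-2}=z^c$ and $\partial f/\partial x_n=x^a$.
Differentiating $d^2=f\cdot\id$ shows that these functions are null-homotopic on both complexes. In particular,
\begin{equation}\label{eq:kill}
z^cW=0,\qquad x^aH=0 .
\end{equation}

Let $\pp\subset S$ be the prime ideal of the $x$-axis. Since $\partial f/\partial x_n\notin\pp$, the ring $(S/(f))_\pp$ is regular.
The MCM module $\coker\varphi$ is therefore free at $\pp$, of rank $\rho:=\rank M$.
It follows that the kernel of $\varphi$ restricted to the axis is a free $\CC[[x]]$-module of rank $\rho$.
As $H_1$ is a quotient of this kernel, $\dim B\le\rho$.

Let $\lambda\in A(M)$. Below, a subscript in $L_f$ denotes a weight space.
The complex on the axis reduces modulo $x$ to $V$ with zero differential. This gives an exact sequence
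$H_\lambda\to V_\lambda\to H_{\lambda-[x]}$. Hence $H_\kappa\neq0$ for some $\kappa\in\{\lambda,\lambda-[x]\}$.

We claim that $H_1$ has a weight $\kappa+l[z]$ with $|l|\le c$. We may assume that $(H_0)_\kappa\neq0$.
Reduction of the complex on the plane modulo $z$ gives, for $\epsilon\in\ZZ/2\ZZ$ and $\mu\in L_f$, the exact sequence
\begin{equation}\label{eq:ses}
0\to(W_\epsilon/zW_\epsilon)_\mu\to(H_\epsilon)_\mu\to\ker(z:W_{\epsilon+1}\to W_{\epsilon+1})_{\mu-[z]}\to0 .
\end{equation}
Take $\epsilon=0$ and $\mu=\kappa$. At least one of the outer terms is non-zero.
\begin{itemize}
\item Suppose that $W_0$ contains $w\ne0$ of weight $\kappa$. Let $j$ be maximal with $z^jw\neq0$; then $j<c$ by \eqref{eq:kill}.
The element $z^jw$ is killed by $z$. By \eqref{eq:ses} with $\epsilon=1$, the weight $\kappa+(j+1)[z]$ occurs in $H_1$.
\item Suppose that $W_1$ contains $w\neq0$ of weight $\kappa-[z]$. Write $w=z^jw'$ with $w'$ homogeneous and $j$ maximal.
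Then $j<c$ and $w'\notin zW_1$. By \eqref{eq:ses} with $\epsilon=1$, the weight $\kappa-(j+1)[z]$ occurs in $H_1$.
\end{itemize}
This proves the claim.

Finally, write a non-zero element of $(H_1)_{\kappa+l[z]}$ as $x^jh$ with $h$ homogeneous and $j$ maximal.
Then $j<a$ by \eqref{eq:kill}, and $h$ has non-zero image in $B$. Its weight $\kappa-j[x]+l[z]$ has the required form.
\end{proof}

\begin{lemma}\label{lem:looprank}
If $n\ge3$, every non-zero reduced $G_f$-equivariant matrix factorization $M$ of $f$ has rank at least $2^{\lceil n/2\rceil-2}$.
\end{lemma}
\begin{proof}
For $n\le4$ the bound equals one. Let $n\ge5$ and $A:=A(M)$. Choose $\lambda\in A$ and number the variables so that $1$ is short at $\lambda$.
Take $\lambda'\in\widetilde A$ with $0<|\lambda'-\lambda|<b_2$, and put
\[
T:=\begin{cases}
T(\lambda;1,\frac{n-4}2)&\text{if $n$ is even},\\[2pt]
T(\lambda;2,\frac{n-5}2)\cup T(\lambda';2,\frac{n-5}2)&\text{if $n$ is odd}.
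\end{cases}
\]
In both cases $T$ consists of $2^{\lceil n/2\rceil-2}$ integers which are pairwise incongruent modulo $b_{n-3}$.
Its diameter is at most $2(b_2+b_4+\dots+b_{n-4})$ in the first case and $b_2+2(b_3+b_5+\dots+b_{n-4})$ in the second.
As $2b_i\le b_{i+1}$, both numbers are at most $b_2+b_3+\dots+b_{n-3}$.

For each $\mu\in T$, Lemma~\ref{lem:marker} gives an integer
\[
\mu^*=\mu-(-1)^nk\,b_{n-1}+l\,b_{n-3},\qquad 0\le k\le a_{n-1},\quad |l|\le a_{n-3},
\]
whose class modulo $N$ is a weight of $B$. These integers are distinct, since $\mu^*\equiv\mu$ modulo $b_{n-3}$.
All the shifts by $k\,b_{n-1}$ go in the same direction. So any two of the $\mu^*$ differ by at most
\[
(b_2+\dots+b_{n-3})+2b_{n-2}+b_n\le b_2+b_3+\dots+b_n\le b_{n+1}-2<N .
\]
Therefore $B$ has at least $|T|$ distinct weights, and $\rank M\ge\dim B\ge|T|$.
\end{proof}

This settles the loop type, and Theorem~\ref{theorem: main} is proved.

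\section{Graded modules and smaller groups}
Theorem~\ref{theorem: main} applies to any singularity which has a suitable coordinate section.
The following is immediate from the theorem and Proposition~\ref{prop:res}.

\begin{corollary}\label{cor:section}
Let $F\in S$, $n\ge3$, have an isolated singularity and be invariant under a finite group $G\subset(\CC^*)^n$.
Suppose that $g=F|_I$ is invertible, that $\tau(g)\ge2$ and that $G\to G_g$ is surjective.
Then every non-free $G$-equivariant MCM module over $S/(F)$ has rank at least $2^{\tau(g)-2}$.
\end{corollary}

Here are two examples from mirror symmetry.
\begin{itemize}
\item Let $F=x_1^n+\dots+x_n^n+s\,x_1\cdots x_n$ be a member of the Dwork pencil with an isolated singularity,
and let $G=\mu_n^n\cap\SL(n,\CC)$, where $\mu_n$ is the group of $n$-th roots of unity.
The choice $I=\{1,\dots,n-1\}$ gives the bound $2^{n-3}$.
\item Let $F=x_1^\ell+\dots+x_n^\ell$ with $\ell$ prime, and let $G\subset\mu_\ell^n$ have order $\ell^k$ with $k\ge2$.
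Then $G$ projects onto $\mu_\ell^I$ for some $I$ with $k$ elements, which gives the bound $2^{k-2}$.
The dual group of Berglund--Henningson \cite{BH95} has order $\ell^{n-k}$.
So the conjectured bound holds for at least one member of each such mirror pair.
\end{itemize}

Next, let $F$ be weighted homogeneous of degree one with respect to positive rational weights $q_1,\dots,q_n$.
Let $J\in(\CC^*)^n$ be the grading operator, with entries $\exp(2\pi\sqrt{-1}q_i)$.
The completion of a graded module over $\CC[x_1,\dots,x_n]/(F)$ is equivariant for the group generated by $J$.
Completion preserves the rank and the properties of being MCM and non-free.

\begin{corollary}\label{cor:graded}
Let $n\ge3$.
\begin{enumerate}
\item For $f=x_1^ax_2+\dots+x_{n-1}^ax_n+x_n^a$ with $a\ge2$, the minimal rank of a non-free graded MCM module is
$2^{\lceil n/2\rceil-2}$.
\item For $f=x_1^{a_1}+\dots+x_n^{a_n}$ with pairwise coprime $a_i\ge2$, it is $2^{n-2}$.
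\item Let $F$ be a weighted homogeneous isolated singularity. Suppose that $F|_I=\sum_{i\in I}x_i^{a_i}$ with pairwise coprime $a_i\ge2$
and $|I|\ge n/2$. Then the conjecture holds for all graded MCM modules over $\CC[x_1,\dots,x_n]/(F)$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (1) we have $q_n=1/a$ and $q_i=(1-q_{i+1})/a$. By descending induction, the reduced denominator of $q_i$ is $a^{n+1-i}$.
Hence $J$ has order $a^n=|G_f|$. In (2), $J$ has order $a_1\cdots a_n=|G_f|$.
In both cases $J$ generates $G_f$, so Theorem~\ref{theorem: main} applies.
The bounds are attained because the factorization of Proposition~\ref{prop:koszul} is graded.
In (3), the group generated by $J$ surjects onto $G_{F|_I}$ as in (2), and we apply Corollary~\ref{cor:section}.
\end{proof}

For a single chain or loop, the doubling construction also gives a bound for every subgroup, in terms of its order.

\begin{proposition}
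Let $f$ be of chain type or loop type, and let $G\subset G_f$ be a subgroup.
Suppose that $1\le t\le n/2$ and $|G|\ge3a_1\cdots a_{2t-1}$.
Then every non-zero reduced $G$-equivariant matrix factorization $M$ of $f$ has size at least $2^{t-1}$.
\end{proposition}
\begin{proof}
The group $\widehat G$ is the quotient $\ZZ/|G|\ZZ$ of $L_f=\ZZ/N\ZZ$.
By Proposition~\ref{prop:adm} and Lemma~\ref{lem:tree}, the preimage of $A(M)$ in $\ZZ$ contains a set $T(\lambda;1,t)$
of $2^t$ integers. Its diameter is at most
\[
2(b_2+b_4+\dots+b_{2t})<\tfrac83\,b_{2t}<|G|.
\]
Thus $2\size M\ge|A(M)|\ge2^t$.
\end{proof}

\begin{thebibliography}{BGS87}
\bibitem[AT19]{AT19}
D.~Aramaki, A.~Takahashi, \emph{Maximally-graded matrix factorizations for an invertible polynomial of chain type}, arXiv:1903.02732.
\bibitem[BT18]{BT18}
A.~Basalaev, A.~Takahashi, \emph{Hochschild cohomology and orbifold Jacobian algebras associated to invertible polynomials}, arXiv preprint (2018).
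\bibitem[BH95]{BH95}
P.~Berglund, M.~Henningson, \emph{Landau--Ginzburg orbifolds, mirror symmetry and the elliptic genus}, Nuclear Phys. B \textbf{433} (1995), 311--332.
\bibitem[BD10]{BD10}
A.~Boocher, J.~W.~DeVries, \emph{On the rank of multigraded differential modules}, arXiv:1011.2167.
\bibitem[BW24]{BW24}
M.~K.~Brown, M.~E.~Walker, \emph{Ranks of matrix factorizations and sheaf cohomology}, arXiv:2412.01060.
\bibitem[BGS87]{BGS87}
R.-O.~Buchweitz, G.-M.~Greuel, F.-O.~Schreyer, \emph{Cohen--Macaulay modules on hypersurface singularities II}, Invent. Math. \textbf{88} (1987), 165--182.
\bibitem[Ch91]{Ch91}
H.~Charalambous, \emph{Betti numbers of multigraded modules}, J. Algebra \textbf{137} (1991), 491--500.
\bibitem[Ei80]{Ei80}
D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.
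\bibitem[Er21]{Er21}
D.~Erman, \emph{Matrix factorizations of generic polynomials}, arXiv:2112.08864.
\bibitem[EG88]{EG88}
E.~G.~Evans, P.~Griffith, \emph{Binomial behavior of Betti numbers for modules of finite length}, Pacific J. Math. \textbf{133} (1988), 267--276.
\bibitem[Kn87]{Kn87}
H.~Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. \textbf{88} (1987), 153--164.
\bibitem[KS92]{KS92}
M.~Kreuzer, H.~Skarke, \emph{On the classification of quasihomogeneous functions}, Commun. Math. Phys. \textbf{150} (1992), 137--147.
\bibitem[P11]{P11}
A.~Polishchuk, \emph{Lefschetz type formulas for dg-categories}, arXiv:1111.0728.
\bibitem[Sa90]{Sa90}
L.~Santoni, \emph{Horrocks' question for monomially graded modules}, Pacific J. Math. \textbf{141} (1990), 105--124.
\bibitem[T15]{T15}
A.~Tripathi, \emph{Rank 3 arithmetically Cohen--Macaulay bundles on hypersurfaces}, arXiv:1506.03165.
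\end{thebibliography}
\end{document}
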